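\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ub}{\bs{u}}
\newcommand{\vb}{\bs{v}}
\newcommand{\nb}{\bs{n}}
\newcommand{\Vb}{\bs{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\title[Robust guaranteed estimates for Darcy flow with Robin interfaces]
{Guaranteed and fully robust a posteriori error estimates for Darcy flows with Robin-type jump interface conditions}
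\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an a posteriori error estimator for mixed finite element approximations of Darcy flow with the interface condition $\alpha\,\ub\cdot\nb=\jump{p}$. Together with data oscillation it bounds the energy error of the flux with constant one. It is locally efficient with a constant which depends only on the dimension and the shape regularity of the mesh. In particular, this constant is independent of the polynomial degree, of the geometry and topology of the domain and the faults, and of $\alpha$, which may take an arbitrary value in $[0,\infty]$ on each face. The estimator is computed from local problems whose size is bounded independently of $\alpha$. We also give an explicit estimator with the same robustness. It contains a logarithmic contribution of fault tips, and we deduce that no estimator which depends algebraically on $\alpha$ is robust.
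\end{abstract}

\maketitle

\section{Introduction}

Thin layers of low permeability in a porous medium are commonly modeled as interfaces \cite{MJR}. When flow along the layer is negligible, the pressure jump across the interface is proportional to the normal flux, $\alpha\,\ub\cdot\nb=\jump{p}$; see \cite{LBVG}. The resistance $\alpha$ is close to zero for a conductive fault and close to infinity for a sealing one, and both kinds can occur in one fault network. Error control should therefore be uniform in $\alpha$.

Lee \cite{Lee} introduced an estimator $\eta_L$ for the dual mixed discretization of this model and proved
\begin{equation}\label{eq:Lee}
 \tnorm{\ub-\ub_h}\le C\eta_L+\frac1\pi\Big(\sum_{T}h_T^2\|f-P_hf\|_{0,T}^2\Big)^{1/2},
\end{equation}
together with local efficiency. There the domain is homologically trivial, the faults are disjoint, and $\alpha$ is one constant with $\alpha\ge\alpha_0>0$. The constant $C$ is unknown, and its dependence on $\alpha_0$, on the polynomial degree $k$ and on the geometry is not controlled.

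In this paper we remove these restrictions. We construct an estimator $\eta$ such that
\begin{equation}\label{eq:intro}
 \tnorm{\ub-\ub_h}^2\le\eta^2+\frac{1}{4k(k+n)}\sum_Th_T^2\|f-P_hf\|_{0,T}^2,
 \qquad \eta\le C\tnorm{\ub-\ub_h},
\end{equation}
where the second bound holds locally and $C$ depends only on the dimension $n\ge2$ and on shape regularity (Theorems~\ref{thm:rel} and~\ref{thm:eff}). Each face of the mesh may carry its own $\alpha_F\in[0,\infty]$, with no relation between neighboring values. Thus faults may end, cross, branch or seal, and Dirichlet, Robin and no-flow boundary conditions may be mixed. We also show that the form of $\eta_L$ has to be changed to obtain such a result. On a fixed mesh the error can be of exact order $\alpha\sqrt{\log(1/\alpha)}$ as $\alpha\to0$, and no estimator which depends algebraically on $\alpha$ can reproduce this (Theorem~\ref{thm:nogo}).

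Let us comment on other related work. Mixed methods with Robin boundary conditions were analyzed by K\"onn\"o, Sch\"otzau and Stenberg \cite{KSS}, whose reliability proof uses a saturation assumption. Guaranteed upper bounds go back to Prager and Synge \cite{PS}. For mixed methods they are obtained by reconstructing a conforming pressure \cite{Ainsworth,Vohralik}, and this has been carried over to fractured media in \cite{MN,VAKNR}. Recently, Ciarlet, Do, Gervais and Madiot \cite{CDGM} obtained guaranteed and locally efficient estimators for a mixed method with a Robin boundary condition, with efficiency constants depending on the polynomial degree. Degree-independent efficiency was discovered by Braess, Pillwein and Sch\"oberl \cite{BPS}. For mixed methods without Robin conditions it is due to Ern and Vohral\'ik \cite{EV15,EV20}, for $n=2,3$. To our knowledge, two-sided bounds which are uniform over all $\alpha_F\in[0,\infty]$ were not available even for fixed $k$ and with generic constants.

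Our upper bound uses the same principle of pressure reconstruction, and the new part is the reconstruction itself. We localize to the patches around subsimplices of codimension two. Such a patch is a cycle of elements, and we cut the cycle at its most resistive face. The mismatch left on that face is lifted with the help of one rational function of width $\alpha$.

Section~2 describes the model and its discretization. The estimators are defined and analyzed in Section~3. Section~4 studies small $\alpha$ and compares our results with \eqref{eq:Lee}, and Section~5 concludes. The inequalities on a single simplex which we need are proved in Section~6.

\section{Preliminaries for governing equations}

\subsection{Notation and definitions}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz polytope with a conforming simplicial mesh $\cT_h$. We write $h_T$, $h_F$ for the diameters of a simplex $T$ and a face $F$, and $\gamma$ for the largest ratio of $h_T$ to the inradius of $T$. Throughout the paper, $a\lesssim b$ means $a\le Cb$ with \emph{$C$ depending only on $n$ and $\gamma$}. The $L^2$ norm on $D$ is $\|\cdot\|_{0,D}$, and the inner products on $\Omega$ and on unions of faces are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$. Gradients are taken elementwise, $H^1(\cT_h)$ is the broken Sobolev space, and
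\[
 \|v\|_{*,T}^2:=\|\nabla v\|_{0,T}^2+h_T^{-2}\|v\|_{0,T}^2 .
\]
The polynomials of degree at most $\ell$ on $D$ are denoted by $\cP_\ell(D)$.

Let $\cF_h$ be the set of all faces. Each $F\in\cF_h$ has a fixed unit normal $\nb_F$, which points outward on $\partial\Omega$. We set $\jump{q}=q_+-q_-$, where $\nb_F$ points from the side $+$ to the side $-$, and $q_-=0$ on $\partial\Omega$. The set of simplices containing $F$ is $\cT_F$.

Let $\cE_h$ be the set of $(n-2)$-dimensional subsimplices. We call them \emph{ridges}; they are the vertices if $n=2$ and the edges if $n=3$. The sets of simplices and of faces containing $E\in\cE_h$ are $\cT_E$ and $\cF_E$. By shape regularity $\#\cT_E\lesssim1$, and all members of $\cT_E$ and $\cF_E$ have comparable diameters. The simplices in $\cT_E$ form a cycle of cells around $E$, separated by the faces in $\cF_E$, provided that for $E\subset\partial\Omega$ we count the exterior of $\Omega$ as one more cell. We fix a direction of this cycle, and put $\sigma_{E,F}=1$ if $\nb_F$ points in this direction and $\sigma_{E,F}=-1$ otherwise.

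\subsection{Governing equations and variational formulation}
Let $f\in L^2(\Omega)$ and let a number $\alpha_F\in[0,\infty]$ be given for each face. As in \cite{Lee}, we take unit permeability and homogeneous boundary data. The equations for $\ub\in H(\div,\Omega)$ and $p$ are
\begin{equation}\label{eq:strong}
 \ub+\nabla p=0,\quad \div\ub=f\quad\text{in each }T\in\cT_h,\qquad
 \alpha_F\,\ub\cdot\nb_F=\jump{p}\quad\text{on each }F\in\cF_h .
\end{equation}
Ordinary interior faces and Dirichlet faces have $\alpha_F=0$. For $\alpha_F=\infty$ the last condition means $\ub\cdot\nb_F=0$. Let $\cF_h^\Gamma=\{F:0<\alpha_F<\infty\}$ and let $\Gamma$ be the union of these faces. We only assume what is necessary for uniqueness of $p$: from every simplex one can reach the exterior of $\Omega$ by crossing faces with $\alpha_F<\infty$.

We use the following conventions. A quotient with an infinite denominator is zero. If $\alpha_F=0$, then $\alpha_F^{-1}\|g\|_{0,F}^2$ is zero for $g=0$ and $+\infty$ otherwise.

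On $L^2(\Omega;\R^n)\times L^2(\Gamma)$ consider the inner product
\[
 A\big((\vb,\phi),(\bs w,\psi)\big)=(\vb,\bs w)+\langle\alpha\phi,\psi\rangle_\Gamma
\]
and its norm $\tnorm{\cdot}$. Define
\[
 X=\{q\in H^1(\cT_h):\jump{q}|_F=0\text{ if }\alpha_F=0\},\qquad
 Gq=(-\nabla q,\alpha^{-1}\jump{q}),\qquad \|q\|_X=\tnorm{Gq}.
\]
By our assumption, $\|\cdot\|_X$ is a norm on $X$, equivalent to the broken $H^1$ norm. Let $\Vb$ consist of the fields $\vb\in H(\div,\Omega)$ whose normal component is square integrable on $\Gamma$ and vanishes where $\alpha_F=\infty$. Precisely, this means that there is a (necessarily unique) function $\vb\cdot\nb\in L^2(\Gamma)$ for which Green's formula
\begin{equation}\label{eq:green}
 A(\vb,Gq)=-(\vb,\nabla q)+\langle\vb\cdot\nb,\jump{q}\rangle_\Gamma=(\div\vb,q)\qquad\forall q\in X
\end{equation}
holds. Here and below $\vb$ is identified with the pair $(\vb,\vb\cdot\nb)$, so that
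\[
 \tnorm{\vb}^2=\|\vb\|_{0,\Omega}^2+\|\alpha^{1/2}\vb\cdot\nb\|_{0,\Gamma}^2
\]
is the energy norm of \cite{Lee}. The mixed form of \eqref{eq:strong} asks for $(\ub,p)\in\Vb\times L^2(\Omega)$ with
\begin{equation}\label{eq:mixed}
 A(\ub,\vb)-(p,\div\vb)=0\quad\forall\vb\in\Vb,\qquad\div\ub=f .
\end{equation}
If $p\in X$ solves $A(Gp,Gq)=(f,q)$ for all $q\in X$, then $\ub=Gp$ belongs to $\Vb$, and $(\ub,p)$ solves \eqref{eq:mixed} by \eqref{eq:green}. In particular $\div\Vb=L^2(\Omega)$, so this is the only solution.

\subsection{Discretization with finite elements}
Let $k\ge1$. Let $\Vb_h\subset\Vb$ be either the Raviart--Thomas--N\'ed\'elec space with shape functions $\cP_{k-1}(T)^n+\bs x\,\cP_{k-1}(T)$, or the Brezzi--Douglas--Marini space with shape functions $\cP_k(T)^n$; see \cite{BBF}. Let $Q_h$ be the space of piecewise polynomials of degree at most $k-1$, and $P_h$ the $L^2$ projection onto $Q_h$. Our assumption on $\alpha$ gives $\div\Vb_h=Q_h$. Hence there is a unique $(\ub_h,p_h)\in\Vb_h\times Q_h$ with
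\begin{equation}\label{eq:discrete}
 A(\ub_h,\vb)-(p_h,\div\vb)=0\quad\forall\vb\in\Vb_h,\qquad\div\ub_h=P_hf .
\end{equation}
We use the variant of Stenberg's post-processing \cite{Stenberg} which is used in \cite{Lee}. On each $T$, the function $p_h^*\in\cP_{k+1}(T)$ minimizes $\|\ub_h+\nabla p_h^*\|_{0,T}$ and has the same mean value as $p_h$. The face residuals are
\[
 r_F:=\alpha_F\,\ub_h\cdot\nb_F-\jump{p_h^*}\in\cP_{k+1}(F)\quad\text{if }\alpha_F<\infty,
 \qquad r_F:=0\quad\text{if }\alpha_F=\infty .
\]
The following observation is taken from \cite[Section 3.2]{Lee}.

\begin{lemma}\label{lem:mean}
Let $\alpha_F<\infty$. Suppose that $\vb\in\Vb_h$ has piecewise constant divergence and vanishing normal component on all faces except $F$. Then
\begin{equation}\label{eq:moment}
 \langle r_F,\vb\cdot\nb_F\rangle_F=-(\ub_h+\nabla p_h^*,\vb).
\end{equation}
In particular, $\int_Fr_F\,ds=0$.
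\end{lemma}
\begin{proof}
We may replace $p_h$ by $p_h^*$ in \eqref{eq:discrete}, and elementwise integration by parts yields \eqref{eq:moment}. The lowest order Raviart--Thomas basis function of $F$ is the gradient of a quadratic polynomial on each simplex. For this $\vb$ the right-hand side vanishes, because $k+1\ge2$.
\end{proof}

\section{A posteriori error estimate}

We define an explicit estimator $\xi$ and a guaranteed estimator $\eta$. For each ridge $E$ let
\[
 \alpha_E:=\max_{F\in\cF_E}\alpha_F .
\]
Choose a face $F_E\in\cF_E$ where the maximum is attained and a simplex $T_E\in\cT_{F_E}$, and put $h_E:=h_{T_E}$. Let $F_E'$ be the other face of $T_E$ which contains $E$. Let $\lambda_E$ and $\lambda_E'$ be the barycentric coordinates of $T_E$ which vanish on $F_E$ and $F_E'$, respectively. On $F_E$, the function $h_E\lambda_E'$ is comparable to the distance from $E$. For $F\in\cF_E$ let $\Phi_{E,F}:F_E\to F$ be the affine bijection which fixes $E$ pointwise. The \emph{circulation} of a family $g=(g_F)_{F\in\cF_E}$ of functions on faces is the function
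\[
 \Sigma_Eg:=\sum_{F\in\cF_E}\sigma_{E,F}\,g_F\circ\Phi_{E,F}\qquad\text{on }F_E .
\]
For a function $g$ on $F$, respectively on $F_E$, set
\begin{align*}
 N_F(g)^2&:=\frac{\|g\|_{0,F}^2}{h_F+\alpha_F}+\int_F\int_F\frac{|g(x)-g(y)|^2}{(|x-y|+\alpha_F)^n}\,ds_x\,ds_y,\\
 M_E(g)^2&:=\int_{F_E}\frac{g^2}{h_E\lambda_E'+\alpha_E}\,ds .
\end{align*}
When $\alpha=0$, these are the squared $H^{1/2}$ norm and the integral in the compatibility condition for traces at a corner \cite{Grisvard}. The explicit estimator is
\begin{equation}\label{eq:xi}
\begin{gathered}
 \xi^2:=\sum_{T\in\cT_h}\xi_T^2+\sum_{F\in\cF_h}\xi_F^2+\sum_{E\in\cE_h}\xi_E^2,\\
 \xi_T:=\|\ub_h+\nabla p_h^*\|_{0,T},\qquad \xi_F:=N_F(r_F),\qquad \xi_E:=M_E(\Sigma_Er).
\end{gathered}
\end{equation}

To define $\eta$, let $\cP_{k+1}(\cT_E)$ be the space of discontinuous piecewise polynomials of degree at most $k+1$ on $\cT_E$, and let $\cE_h^*:=\{E\in\cE_h:0<\alpha_E<h_E\}$. For $E\in\cE_h^*$ put
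\[
 \theta_E:=\frac{\lambda_E'}{\lambda_E+\lambda_E'+\alpha_E/h_E}\quad\text{on }T_E,\qquad\theta_E:=0\quad\text{on all other simplices}.
\]
The local spaces are
\[
 W_E:=\begin{cases}\cP_{k+1}(\cT_E)+\theta_E\,\cP_{k+1}(T_E)&\text{if }E\in\cE_h^*,\\
 \cP_{k+1}(\cT_E)&\text{otherwise},\end{cases}
\]
so $\dim W_E\lesssim k^n$ for every $\alpha$. Let $w_E\in W_E$ minimize
\begin{equation}\label{eq:J}
 J_E(w):=\sum_{T\in\cT_E}\|w\|_{*,T}^2+\sum_{F\in\cF_E}\alpha_F^{-1}\|r_F-\jump{w}\|_{0,F}^2 .
\end{equation}
This is a strictly convex quadratic problem, with the linear constraints $\jump{w}=r_F$ on the faces with $\alpha_F=0$. Lemma~\ref{lem:local} shows that the constraints can be satisfied. Let $b_E$ be the product of the continuous piecewise linear hat functions of the $n-1$ vertices of $E$, and define
\begin{equation}\label{eq:sh}
 \mu_E:=\frac{b_E}{\sum_{E'\in\cE_h}b_{E'}},\qquad s_h:=p_h^*+\sum_{E\in\cE_h}\mu_Ew_E .
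\end{equation}
For $n=2$, $\mu_E$ is simply the hat function of the vertex $E$. The guaranteed estimator is
\begin{equation}\label{eq:eta}
\begin{gathered}
 \eta^2:=\sum_{T\in\cT_h}\eta_T^2+\sum_{F\in\cF_h^\Gamma}\eta_F^2,\\
 \eta_T:=\|\ub_h+\nabla s_h\|_{0,T},\qquad
 \eta_F:=\alpha_F^{-1/2}\|\alpha_F\,\ub_h\cdot\nb_F-\jump{s_h}\|_{0,F}.
\end{gathered}
\end{equation}
It contains no unknown constant. All integrands in \eqref{eq:J} and \eqref{eq:eta} are explicit rational functions, and we assume that they are integrated exactly. Finally, let
\[
 \osc^2:=\frac1{4k(k+n)}\sum_{T\in\cT_h}h_T^2\|f-P_hf\|_{0,T}^2 .
\]
Since $4k(k+n)\ge12>\pi^2$, $\osc$ never exceeds the data term in \eqref{eq:Lee}.

\subsection{Reliability estimate}
Our first main result is the following.

\begin{thm}\label{thm:rel}
Let $k\ge1$ and $\alpha_F\in[0,\infty]$ for $F\in\cF_h$, and let $\ub$ and $\ub_h$ be given by \eqref{eq:mixed} and \eqref{eq:discrete}. Then $s_h$ is well defined, $s_h\in X$, and
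\[
 \tnorm{\ub-\ub_h}^2\le\eta^2+\osc^2,\qquad\eta\lesssim\xi .
\]
\end{thm}

The proof has three steps. We bound the error by an arbitrary pressure in $X$, we estimate the local minima $J_E(w_E)$, and we glue the local minimizers. The first step is the Prager--Synge argument.

\begin{lemma}\label{lem:PS}
For all $q,s\in X$,
\begin{gather}
 |A(\ub-\ub_h,Gq)|\le\osc\,\|q\|_X,\label{eq:osc}\\
 \tnorm{\ub-\ub_h}^2\le\tnorm{\ub_h-Gs}^2+\osc^2 .\label{eq:PS}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:green}, $A(\ub-\ub_h,Gq)=(f-P_hf,q-P_hq)$, so \eqref{eq:osc} follows from Lemma~\ref{lem:approx}. Let $Gz$ be the $A$-orthogonal projection of $\ub-\ub_h$ onto the closed subspace $GX$. Then $\tnorm{Gz}\le\osc$ by \eqref{eq:osc}. Since $\ub=Gp$,
\[
 \tnorm{\ub-\ub_h-Gz}\le\tnorm{\ub-\ub_h-G(p-s)}=\tnorm{\ub_h-Gs}.
\]
The Pythagorean theorem gives \eqref{eq:PS}.
\end{proof}

The other two steps use the next three lemmas, which are proved in Section~6.

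\begin{lemma}\label{lem:face}
Let $F\in\cF_h$ and $T\in\cT_F$.
\begin{itemize}
\item[(a)] $N_F(g)^2\lesssim\alpha_F^{-1}\|g\|_{0,F}^2$ for $g\in L^2(F)$, and $N_F(v|_F)\lesssim\|v\|_{*,T}$ for $v\in H^1(T)$.
\item[(b)] For every $g\in\cP_{k+1}(F)$ there is $U\in\cP_{k+1}(T)$ such that
\[
 \|U\|_{*,T}^2+\alpha_F^{-1}\|g-U\|_{0,F}^2\lesssim N_F(g)^2 .
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:ridge}
Let $E\in\cE_h$.
\begin{itemize}
\item[(a)] If $g_F\in L^2(F)$ for $F\in\cF_E$, and $v|_T\in H^1(T)$ for $T\in\cT_E$, then
\[
 M_E(\Sigma_Eg)^2\lesssim\sum_{F\in\cF_E}\alpha_F^{-1}\|g_F\|_{0,F}^2,\qquad
 M_E(\Sigma_E\jump{v})^2\lesssim\sum_{T\in\cT_E}\|\nabla v\|_{0,T}^2 .
\]
\item[(b)] For every $g\in\cP_{k+1}(F_E)$ with $M_E(g)<\infty$ there is $Z\in H^1(T_E)$, whose extension by zero belongs to $W_E$, such that $Z=0$ on $F_E'$ and
\[
 \|Z\|_{*,T_E}^2+\alpha_E^{-1}\|g-Z\|_{0,F_E}^2\lesssim N_{F_E}(g)^2+M_E(g)^2 .
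\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:mult}
If $T\in\cT_E$ and $v\in H^1(T)$, then $\mu_Ev\in H^1(T)$ and $\|\mu_Ev\|_{*,T}\lesssim\|v\|_{*,T}$. The trace of $\mu_Ev$ on a face $F$ of $T$ is $\mu_E|_F\,v|_F$.
\end{lemma}

Note that all indicators in \eqref{eq:xi} are finite. The only case in doubt is $\xi_E$ with $\alpha_E=0$, and there $r_F=-\jump{p_h^*}$ for all $F\in\cF_E$, so Lemma~\ref{lem:ridge}(a) applies. We now come to the central estimate.

\begin{lemma}\label{lem:local}
For every $E\in\cE_h$,
\[
 \min_{w\in W_E}J_E(w)\lesssim\xi_E^2+\sum_{F\in\cF_E}\xi_F^2 .
\]
\end{lemma}
\begin{proof}
Cutting the cycle of cells around $E$ at $F_E$ leaves a chain. As its root we take the exterior cell if $E\subset\partial\Omega$, and any cell otherwise. We define $v\in\cP_{k+1}(\cT_E)$ by putting $v=0$ on the root and moving away from it along the chain, reflecting across each face as in \cite{EV20}. Suppose that $v$ is known on a cell $T'$, and that the next cell $T$ is separated from $T'$ by $F\ne F_E$. Let $\Psi:T\to T'$ be the affine bijection which fixes $F$ pointwise, and let $U_F\in\cP_{k+1}(T)$ be given by Lemma~\ref{lem:face}(b) with $g=r_F$. Set
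\[
 v|_T:=v|_{T'}\circ\Psi\pm U_F,
\]
with the sign for which $\jump{v}=U_F$ on $F$. The first term is omitted if $T'$ is the exterior. The length of the chain is bounded, and $\|v|_{T'}\circ\Psi\|_{*,T}\lesssim\|v\|_{*,T'}$. Hence the remainders $g_F:=r_F-\jump{v}$ satisfy
\begin{equation}\label{eq:S}
 S:=\sum_{T\in\cT_E}\|v\|_{*,T}^2+\sum_{F\in\cF_E\setminus\{F_E\}}\alpha_F^{-1}\|g_F\|_{0,F}^2\lesssim\sum_{F\in\cF_E}\xi_F^2 .
\end{equation}
If $\alpha_E=\infty$, then $J_E(v)=S$ and the proof is complete.

Otherwise we have to correct the remainder $g_{F_E}\in\cP_{k+1}(F_E)$. By Lemma~\ref{lem:face}(a),
\[
 N_{F_E}(g_{F_E})^2\lesssim\xi_{F_E}^2+S .
\]
By the definition of the circulation,
\[
 \sigma_{E,F_E}\,g_{F_E}=\Sigma_Er-\Sigma_E\jump{v}-\sum_{F\in\cF_E\setminus\{F_E\}}\sigma_{E,F}\,g_F\circ\Phi_{E,F}.
\]
Applying Lemma~\ref{lem:ridge}(a) to the last two terms, we get
\[
 M_E(g_{F_E})^2\lesssim\xi_E^2+S .
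\]
Let $Z$ be given by Lemma~\ref{lem:ridge}(b) for $g_{F_E}$. Put $w:=v\pm Z\in W_E$, with the sign for which $r_{F_E}-\jump{w}=g_{F_E}-Z$ on $F_E$. Since $Z=0$ on $F_E'$, the jumps of $w$ and $v$ agree on all other faces in $\cF_E$. Thus $J_E(w)\lesssim S+\xi_{F_E}^2+\xi_E^2$, and we conclude by \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
By Lemma~\ref{lem:local}, each $w_E$ exists and $J_E(w_E)<\infty$. By Lemma~\ref{lem:mult}, $s_h\in H^1(\cT_h)$. On the relative interior of a face $F$, the functions $\mu_E$ are single valued and nonnegative, vanish unless $E\subset F$, and sum to one. Therefore, if $\alpha_F<\infty$,
\[
 \alpha_F\,\ub_h\cdot\nb_F-\jump{s_h}=\sum_{E\subset F}\mu_E\,(r_F-\jump{w_E})\qquad\text{on }F .
\]
If $\alpha_F=0$, every term on the right vanishes because $J_E(w_E)<\infty$. Hence $s_h\in X$ and $\eta=\tnorm{\ub_h-Gs_h}$, so \eqref{eq:PS} gives the upper bound. The same identity and Lemma~\ref{lem:mult} give
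\begin{equation}\label{eq:eta-local}
\begin{gathered}
 \eta_F\le\sum_{E\subset F}J_E(w_E)^{1/2},\qquad
 \eta_T\le\xi_T+\|s_h-p_h^*\|_{*,T},\\
 \|s_h-p_h^*\|_{*,T}\lesssim\sum_{E\subset T}J_E(w_E)^{1/2}.
\end{gathered}
\end{equation}
We square, sum, and use Lemma~\ref{lem:local} and the bounded overlap of the patches to obtain $\eta\lesssim\xi$.
\end{proof}

\subsection{Local efficiency}
The error on the patch of a ridge $E$ is measured by
\[
 \tnorm{\vb}_E^2:=\sum_{T\in\cT_E}\|\vb\|_{0,T}^2+\sum_{F\in\cF_E\cap\cF_h^\Gamma}\alpha_F\|\vb\cdot\nb_F\|_{0,F}^2 .
\]
Our second main result contains neither data oscillation nor a pressure error.

\begin{thm}\label{thm:eff}
Under the assumptions of Theorem~\ref{thm:rel},
\begin{align}
 \xi_T&\lesssim\|\ub-\ub_h\|_{0,T},\label{eq:effT}\\
 \xi_F&\lesssim\sum_{T\in\cT_F}\|\ub-\ub_h\|_{0,T}+\alpha_F^{1/2}\|(\ub-\ub_h)\cdot\nb_F\|_{0,F},\label{eq:effF}\\
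 \xi_E&\lesssim\tnorm{\ub-\ub_h}_E,\label{eq:effE}
\end{align}
where the last term of \eqref{eq:effF} is present only for $F\in\cF_h^\Gamma$. Moreover,
\begin{equation}\label{eq:effeta}
 \eta_T+\|s_h-p_h^*\|_{*,T}\lesssim\sum_{E\subset T}\tnorm{\ub-\ub_h}_E,\qquad
 \eta_F\lesssim\sum_{E\subset F}\tnorm{\ub-\ub_h}_E .
\end{equation}
In particular, $\eta\lesssim\xi\lesssim\tnorm{\ub-\ub_h}$.
\end{thm}
\begin{proof}
We begin with \eqref{eq:effT}. On the reference simplex $\hat T$, the regularized Poincar\'e operator of Costabel and McIntosh \cite{CM} is a bounded linear map $\mathcal R:L^2(\hat T;\R^n)\to H^1(\hat T)$ such that $\nabla\mathcal R\nabla q=\nabla q$ for $q\in H^1(\hat T)$ and $\mathcal R\,\cP_\ell(\hat T)^n\subset\cP_{\ell+1}(\hat T)$ for every $\ell$. The covariant transformation gives an operator on $T$ with the same two properties and $\|\nabla\mathcal R\vb\|_{0,T}\lesssim\|\vb\|_{0,T}$. On $T$ we have $\ub_h\in\cP_k(T)^n$ and $\ub=-\nabla p$. The minimizing property of $p_h^*$ therefore yields
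\[
 \xi_T\le\|(I-\nabla\mathcal R)\ub_h\|_{0,T}=\|(I-\nabla\mathcal R)(\ub_h-\ub)\|_{0,T}\lesssim\|\ub-\ub_h\|_{0,T}.
\]
As a consequence, $e:=p-p_h^*$ satisfies
\begin{equation}\label{eq:grade}
 \|\nabla e\|_{0,T}\le\|\ub-\ub_h\|_{0,T}+\xi_T\lesssim\|\ub-\ub_h\|_{0,T}.
\end{equation}

For \eqref{eq:effF} and \eqref{eq:effE} we may assume $\alpha_F<\infty$ and $\alpha_E<\infty$, respectively. Put $\delta_F:=\alpha_F(\ub_h-\ub)\cdot\nb_F$ if $F\in\cF_h^\Gamma$, and $\delta_F:=0$ if $\alpha_F=0$. The interface condition gives
\begin{equation}\label{eq:r-split}
 r_F=\jump{e}+\delta_F .
\end{equation}
Now \eqref{eq:effE} follows from \eqref{eq:r-split}, Lemma~\ref{lem:ridge}(a) and \eqref{eq:grade}.

Let $\tilde e$ be $e$ minus its elementwise mean value, so that $\|\tilde e\|_{*,T}\lesssim\|\nabla e\|_{0,T}$. By \eqref{eq:r-split}, $r_F$ differs from $\jump{\tilde e}+\delta_F$ by a constant, and $r_F$ has mean value zero by Lemma~\ref{lem:mean}. Subtracting the mean value does not increase $N_F$. Hence
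\[
 \xi_F\le N_F(\jump{\tilde e})+N_F(\delta_F),
\]
and \eqref{eq:effF} follows from Lemma~\ref{lem:face}(a) and \eqref{eq:grade}. Finally, Lemma~\ref{lem:local} with \eqref{eq:effF} and \eqref{eq:effE} gives $J_E(w_E)\lesssim\tnorm{\ub-\ub_h}_E^2$. Inserting this and \eqref{eq:effT} in \eqref{eq:eta-local} proves \eqref{eq:effeta}.
\end{proof}

\subsection{Reliability of post-processed pressure}
Let $h=\max_Th_T$, and let $C_P$ be the best constant in $\|q\|_{0,\Omega}\le C_P\|q\|_X$, $q\in X$.

\begin{cor}\label{cor:pressure}
With $C$ depending only on $n$ and $\gamma$,
\[
 \|p-s_h\|_X\le\eta+\osc,\qquad\|p-p_h^*\|_{0,\Omega}\le(C_P+Ch)(\eta+\osc).
\]
\end{cor}
\begin{proof}
For $q=p-s_h$, \eqref{eq:osc} gives
\[
 \|q\|_X^2=A(\ub-\ub_h,Gq)+A(\ub_h-Gs_h,Gq)\le(\osc+\eta)\|q\|_X .
\]
By \eqref{eq:effeta} and Theorem~\ref{thm:rel}, $\|s_h-p_h^*\|_{0,\Omega}\lesssim h(\eta+\osc)$, which yields the second bound.
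\end{proof}

\begin{rmk}
Suppose, as in \cite{Lee}, that each $q\in L^2(\Omega)$ is the divergence of a field $\bs w\in H^1(\Omega;\R^n)$ which vanishes on the faces with $\alpha_F>0$ and satisfies $\|\bs w\|_{H^1(\Omega)}\le C_0\|q\|_{0,\Omega}$. Then $\|q\|_{0,\Omega}^2=-(\nabla q,\bs w)$ for $q\in X$. Thus $C_P\le C_0$, whatever the values of $\alpha$ on these faces are.
\end{rmk}

\section{Small interface coefficients}

In this section we reduce $\xi$ to a simple formula for fixed $k$, and use this formula to examine a fault with a tip. We write $\lesssim_k$ when the constant may also depend on $k$. Define
\[
 \zeta_F^2:=\frac{\|r_F\|_{0,F}^2}{h_F+\alpha_F},\qquad
 \zeta_0^2:=\sum_{T\in\cT_h}\xi_T^2+\sum_{F\in\cF_h}\zeta_F^2 .
\]
Weights of this kind are customary for Robin conditions; cf.\ \cite{KSS}. For $\alpha_E<\infty$ let
\[
 c_E:=\sum_{F\in\cF_E}\sigma_{E,F}\,\alpha_F\,(\ub_h\cdot\nb_F)|_E .
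\]
This is the total pressure jump which $\ub_h$ predicts along a small loop around $E$. For $n=2$ we read $\|c_E\|_{0,E}$ as $|c_E|$.

\begin{thm}\label{thm:log}
We have $\xi\lesssim_k\zeta\lesssim_k\xi$, where
\[
 \zeta^2:=\zeta_0^2+\sum_{E\in\cE_h^*}\log\Big(1+\frac{h_E}{\alpha_E}\Big)\|c_E\|_{0,E}^2 .
\]
Hence $\zeta$ is reliable and efficient uniformly in $\alpha_F\in[0,\infty]$.
\end{thm}
\begin{proof}
Clearly $\zeta_F\le\xi_F$. For $x,y\in F$, an inverse inequality and $|x-y|\le h_F$ give
\[
 |r_F(x)-r_F(y)|^2\lesssim_k\frac{|x-y|^2}{h_F^{n+1}}\|r_F\|_{0,F}^2,\qquad
 \frac{|x-y|^2}{(|x-y|+\alpha_F)^n}\le|x-y|^{2-n}\frac{h_F}{h_F+\alpha_F}.
\]
Since $\int_F\int_F|x-y|^{2-n}\lesssim h_F^n$, we get $\xi_F\lesssim_k\zeta_F$.

Let $\alpha_E<\infty$ and $R:=\Sigma_Er$. The jumps of $p_h^*$ cancel on $E$, so $R|_E=c_E$. Also,
\begin{equation}\label{eq:R}
 \frac{\|R\|_{0,F_E}^2}{h_E+\alpha_E}\lesssim\sum_{F\in\cF_E}\zeta_F^2 .
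\end{equation}
If $\alpha_E\ge h_E$, then $\xi_E^2$ is at most twice the left-hand side of \eqref{eq:R}. Let now $a:=\alpha_E/h_E<1$. Map $F_E$ to the unit simplex $\hat F\subset\R^{n-1}$ with coordinates $y=(y_1,y')$, where $y_1=\lambda_E'$, and write $R(y)=c_E(y')+y_1\tilde R(y)$. Then
\[
 \int_{\hat F}\frac{(y_1\tilde R)^2}{y_1+a}\,dy\le\|\tilde R\|_{0,\hat F}^2\lesssim_k\|R\|_{0,\hat F}^2,
\]
so the contribution of $y_1\tilde R$ to $\xi_E$ is controlled by \eqref{eq:R}. If $a=0$, then $c_E=0$. If $a>0$, put $\omega(y'):=1-y_2-\dots-y_{n-1}\in[0,1]$. Integration in $y_1$ gives
\[
 \int_{\hat F}\frac{c_E(y')^2}{y_1+a}\,dy=\int_{\hat E}c_E^2\,\log(1+\omega/a)\,dy' .
\]
By concavity, $\omega\log(1+1/a)\le\log(1+\omega/a)\le\log(1+1/a)$. Moreover $\int_{\hat E}c_E^2\lesssim_k\int_{\hat E}\omega c_E^2$, by equivalence of norms on polynomials. Thus the last display is equivalent to $\log(1+1/a)\|c_E\|_{0,\hat E}^2$. Scaling, the triangle inequality and summation over $E$ complete the proof.
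\end{proof}

Let $m=k-1$ for the Raviart--Thomas--N\'ed\'elec space and $m=k$ for the Brezzi--Douglas--Marini space, and let $P_F^m$ be the $L^2$ projection onto $\cP_m(F)$. With the Dirichlet faces included in the second sum, the estimator of \cite{Lee} is
\[
 \eta_L^2=\sum_{T\in\cT_h}\xi_T^2+\sum_{\alpha_F=0}h_F^{-1}\|\jump{p_h^*}\|_{0,F}^2
 +\sum_{F\in\cF_h^\Gamma}\alpha_F^{-1}\|(I-P_F^m)\jump{p_h^*}\|_{0,F}^2 .
\]

\begin{cor}\label{cor:Lee}
Let $\Lambda:=\max_{E\in\cE_h^*}\log(1+h_E/\alpha_E)$, with $\Lambda:=0$ if $\cE_h^*$ is empty. Then
\[
 \eta\lesssim_k(1+\Lambda)^{1/2}\zeta_0\lesssim_k(1+\Lambda)^{1/2}\eta_L .
\]
In particular, if $\alpha\ge\alpha_0$ on $\Gamma$, then \eqref{eq:Lee} holds with $C^2\lesssim_k1+\log(1+h/\alpha_0)$, without any topological assumption on $\Omega$ or $\Gamma$.
\end{cor}
\begin{proof}
For $E\in\cE_h^*$, the inverse trace inequality and \eqref{eq:R} give $\|c_E\|_{0,E}^2\lesssim_k\sum_{F\in\cF_E}\zeta_F^2$. The first bound then follows from Theorems~\ref{thm:rel} and~\ref{thm:log}.

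Let $F\in\cF_h^\Gamma$. The divergence maps the shape functions on $T$ with zero normal trace onto the polynomials in $\cP_{k-1}(T)$ with mean value zero. Hence there is $\vb$ as in Lemma~\ref{lem:mean}, supported on $\cT_F$, with $\vb\cdot\nb_F=P_F^mr_F$ and, by scaling, $\|\vb\|_{0,\Omega}\lesssim_kh_F^{1/2}\|P_F^mr_F\|_{0,F}$. By \eqref{eq:moment}, $h_F^{-1/2}\|P_F^mr_F\|_{0,F}\lesssim_k\sum_{T\in\cT_F}\xi_T$. Since $(I-P_F^m)r_F=-(I-P_F^m)\jump{p_h^*}$, we obtain $\zeta_0\lesssim_k\eta_L$.
\end{proof}

We now show that the logarithm does occur. Let $\Omega=(0,1)^n$ and $\Gamma=\{1/4\}\times[1/4,3/4]^{n-1}$. Let $\alpha=\varepsilon$ on $\Gamma$ and $\alpha=0$ on all other interior faces. Take $f=-\Delta p^0$ in one of the following two settings.
\begin{itemize}
\item[(i)] $p^0=x_1(1-x_1)$, with the Dirichlet condition for $x_1\in\{0,1\}$ and the no-flow condition on the rest of $\partial\Omega$. Here $\Vb_h$ is any of our spaces except the lowest order Raviart--Thomas space.
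\item[(ii)] $p^0=\prod_ix_i(1-x_i)$, with the Dirichlet condition on all of $\partial\Omega$ as in \cite{Lee}, and $k\ge2n$.
\end{itemize}
We call a function $\phi$ \emph{algebraic} if $P(\varepsilon,\phi(\varepsilon))=0$ for some nonzero polynomial $P$ and all small $\varepsilon>0$. This includes every function formed from $\varepsilon$ and real constants by finitely many arithmetic operations, roots, maxima and minima. So, on a fixed mesh, it includes $\eta_L$ and $\zeta_0$. It also includes $\min_s\tnorm{\ub_h-Gs}$, the minimum being taken over any finite dimensional subspace of $X$ which does not depend on $\varepsilon$.

\begin{thm}\label{thm:nogo}
In setting {\rm(i)} or {\rm(ii)}, fix $\Vb_h$ on any mesh which matches $\Gamma$. Then $\osc=0$, and there are $c,C>0$ such that for all small $\varepsilon>0$
\begin{equation}\label{eq:asymp}
 c\,\varepsilon\sqrt{\log(1/\varepsilon)}\le\tnorm{\ub-\ub_h}\le C\varepsilon\sqrt{\log(1/\varepsilon)},\qquad\zeta_0\le C\varepsilon .
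\end{equation}
Thus the factor $(1+\Lambda)^{1/2}$ in front of $\zeta_0$ in Corollary~\ref{cor:Lee} has the optimal order. Moreover, no estimator which is an algebraic function of $\varepsilon$ is both reliable and efficient uniformly as $\varepsilon\to0$.
\end{thm}
\begin{proof}
For $\varepsilon=0$ the exact solution is $(\ub^0,p^0)$ with $\ub^0=-\nabla p^0\in\Vb_h$. Hence $f\in Q_h$, and for $\varepsilon=0$ we have $\ub_h=\ub^0$, $p_h=P_hp^0$ and $p_h^*=p^0$. The matrix of \eqref{eq:discrete} is affine in $\varepsilon$ and invertible at $\varepsilon=0$. Therefore $\ub_h=\ub^0+O(\varepsilon)$ and $p_h^*=p^0+O(\varepsilon)$ in fixed finite dimensional spaces. It follows that $\zeta_0=O(\varepsilon)$, and that $c_E=O(\varepsilon)$ for all $E\in\cE_h^*$.

A ridge $E$ in the relative boundary of $\Gamma$ lies in exactly one face of $\Gamma$, and it belongs to $\cE_h^*$ for small $\varepsilon$. For such a ridge $c_E=\pm\varepsilon\,\partial_1p^0|_E+O(\varepsilon^2)$, and $\partial_1p^0>0$ on $\Gamma$. So $\zeta$ is of exact order $\varepsilon\sqrt{\log(1/\varepsilon)}$, and \eqref{eq:asymp} follows from Theorems~\ref{thm:rel}, \ref{thm:eff} and~\ref{thm:log}.

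Suppose that $\phi(\varepsilon)$ is bounded above and below by positive multiples of the error. Then $\varepsilon^i\phi^j$ is of exact order $\varepsilon^{i+j}(\log(1/\varepsilon))^{j/2}$. These orders are different for different pairs $(i,j)$. For a nonzero polynomial $P$, one term of $P(\varepsilon,\phi(\varepsilon))$ therefore dominates all others, so $\phi$ is not algebraic.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:nogo} explains why the spaces $W_E$ have to depend on $\alpha$. It also shows that a saturation assumption for the flux error cannot hold uniformly in $\alpha$. Indeed, let $\ub_{h'}$ be computed on any fixed finer mesh or with any fixed higher degree. The proof gives $\tnorm{\ub_h-\ub_{h'}}=O(\varepsilon)$, so $\tnorm{\ub-\ub_{h'}}/\tnorm{\ub-\ub_h}\to1$ as $\varepsilon\to0$. For exact solutions, logarithmic terms generated at the end points of a Robin condition with a small parameter are known from the work of Costabel and Dauge \cite{CD}.
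\end{rmk}

\section{Conclusion}
We obtained a guaranteed bound of the flux error for mixed approximations of Darcy flow with Robin-type interface conditions. Its local efficiency constant depends only on the dimension and on shape regularity, for all polynomial degrees and all facewise constant $\alpha$ with values in $[0,\infty]$. For fixed degree, the usual weighted residuals become robust after one logarithmic term per ridge is added, and this term cannot be omitted.

Our results are analytical, and we have not measured the effectivity indices numerically. We kept the permeability constant and make no claim of robustness with respect to its jumps. For conforming methods, such robustness is in general impossible for locally computable estimators \cite{Li}.

\section{Appendix: inequalities on a simplex}

We use the reference simplices
\[
 \hat F=\Big\{y\in\R^{n-1}:y_i\ge0,\ \sum_iy_i\le1\Big\},\qquad
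 \hat T=\{(y,t):0\le t\le1,\ y\in(1-t)\hat F\},
\]
identify $\hat F$ with the face $t=0$, and write $y=(y_1,y')$. When $(T,F)$ is mapped affinely to $(\hat T,\hat F)$, we replace $\alpha_F$ by $a=\alpha_F/h_T$. Every squared quantity in Lemmas~\ref{lem:face} and~\ref{lem:ridge} is then equivalent to $h_T^{n-2}$ times its counterpart on the reference simplex, with constants depending only on $n$ and $\gamma$. So it suffices to work on $\hat T$.

\begin{proof}[Proof of Lemma~\ref{lem:face}]
(a) The first bound follows from $|g(x)-g(y)|^2\le2g(x)^2+2g(y)^2$ and $\int_{\R^{n-1}}(|z|+a)^{-n}dz\lesssim a^{-1}$. The second is the trace inequality from $H^1(\hat T)$ to $H^{1/2}(\hat F)$, because $N_F$ decreases when $\alpha_F$ increases.

(b) If $a>1/2$, take $U=0$. Let $0\le a\le1/2$ and put
\[
 I:=\int_{\hat F}\int_{\hat F}\frac{|g(x)-g(y)|^2}{(|x-y|+a)^n}\,dx\,dy .
\]
We shift the classical extension by averages (cf.\ \cite{BS,MS}) by the distance $a$. Fix a smooth function $\rho\ge0$ with integral one and compact support in the interior of $\hat F$. For $(y,t)\in\hat T$ we have $y+t\hat F\subset\hat F$, and we define
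\[
 Y(y,t):=\int_{\hat F}g(y+tz)\rho(z)\,dz=\int_{\hat F}g(x)K(x;y,t)\,dx,\qquad
 K(x;y,t):=t^{1-n}\rho\Big(\frac{x-y}t\Big),
\]
the second form being valid for $t>0$. The first form shows that $Y\in\cP_{k+1}(\hat T)$ and $Y=g$ on $\hat F$. Below, $\nabla$ acts on $(y,t)$. The kernel is supported in $|x-y|\le t$ and satisfies $|\nabla K|\lesssim t^{-n}$ and $\int\nabla K\,dx=0$. Hence
\[
 |\nabla Y(y,t)|\lesssim H(y,t):=t^{-n}\int_{x\in\hat F,\ |x-y|\le t}|g(x)-g(y)|\,dx .
\]
By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{equation}\label{eq:H}
 \int_{\hat T\cap\{t>a\}}H^2\lesssim\int_{\hat F}\int_{\hat F}|g(x)-g(y)|^2\int_{\max(a,|x-y|)}^\infty t^{-n-1}\,dt\,dx\,dy\lesssim I .
\end{equation}
Set $U(y,t):=Y((1-a)y,\,a+(1-a)t)$. The change of variables is a homothety of $\hat T$ onto $\hat T\cap\{t\ge a\}$ with ratio at least $1/2$. Thus $U\in\cP_{k+1}(\hat T)$ and $\|\nabla U\|_{0,\hat T}^2\lesssim I$.

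If $a=0$, then $U=g$ on $\hat F$. If $a>0$, then $U(y,0)$ is the average of $g$ against the probability density $K(\cdot\,;(1-a)y,a)\lesssim a^{1-n}$, which is supported in $|x-y|\le2a$. Jensen's inequality gives
\[
 a^{-1}\|g-U\|_{0,\hat F}^2\lesssim a^{-n}\iint_{|x-y|\le2a}|g(x)-g(y)|^2\,dx\,dy\lesssim I .
\]
Finally, $\|U\|_{0,\hat T}^2\lesssim\|\nabla U\|_{0,\hat T}^2+\|U\|_{0,\hat F}^2\lesssim I+\|g\|_{0,\hat F}^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ridge}]
We map the two faces of a simplex $T\in\cT_E$ which contain $E$ to $\{t=0\}$ and $\{y_1=0\}$, and put $\tau:=y_1+t$. The simplex $\hat T$ is the union of the segments $\{(s,y',\tau-s):0\le s\le\tau\}$ over $(\tau,y')\in\hat F$, and this parametrization preserves volume. For smooth $v$ and $0\le s\le\tau$,
\[
 |v(s,y',\tau-s)-v(\tau,y',0)|^2\le2\tau\int_0^\tau|\nabla v(s',y',\tau-s')|^2\,ds' .
\]
Taking $s=\tau$, or integrating in $s$, we obtain for $a>0$
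\begin{align}
 \int_{\hat F}\frac{|v(0,y',\tau)-v(\tau,y',0)|^2}{\tau}\,d\tau\,dy'&\le2\|\nabla v\|_{0,\hat T}^2,\label{eq:corner1}\\
 \int_{\hat T}\frac{v^2}{(\tau+a)^2}&\le2\int_{\hat F}\frac{v^2}{y_1+a}\,dy+4\|\nabla v\|_{0,\hat T}^2 .\label{eq:corner2}
\end{align}
By density and Fatou's lemma, both hold for $v\in H^1(\hat T)$.

(a) The first bound holds because $h_E\lambda_E'+\alpha_E\ge\alpha_F$ for all $F\in\cF_E$. For the second, regroup the jumps by cells. The exterior cell contributes zero, so
\[
 \Sigma_E\jump{v}=\sum_{T\in\cT_E}\pm\big(v|_T\circ\Phi_{E,F}-v|_T\circ\Phi_{E,F'}\big),
\]
where $F,F'$ are the faces of $T$ which contain $E$. For $x\in F_E$, the points $\Phi_{E,F}(x)$ and $\Phi_{E,F'}(x)$ have reference coordinates $(\tau,y',0)$ and $(0,y',\tau)$ with $\tau=\lambda_E'(x)$. Hence \eqref{eq:corner1} bounds each term.

(b) If $\alpha_E\ge h_E$, take $Z=0$, since then $\alpha_E^{-1}\|g\|_{0,F_E}^2\le2M_E(g)^2$. Otherwise map $T_E$ to $\hat T$ with $\lambda_E=t$ and $\lambda_E'=y_1$. Write $N$ and $M$ for the reference counterparts of $N_{F_E}(g)$ and $M_E(g)$, so that $M^2=\int_{\hat F}g^2/(y_1+a)\,dy$.

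Suppose that $0<a<1$. Take $Z:=\theta_EU$ with $U$ from Lemma~\ref{lem:face}(b). Here $\theta_E=y_1/(\tau+a)$, so $Z=0$ for $y_1=0$. Since $0\le\theta_E\le1$ and $|\nabla\theta_E|\le(\tau+a)^{-1}$, \eqref{eq:corner2} gives
\[
 \|Z\|_{*,\hat T}^2\lesssim\|U\|_{*,\hat T}^2+\int_{\hat F}\frac{U^2}{y_1+a}\,dy
 \lesssim\|U\|_{*,\hat T}^2+a^{-1}\|g-U\|_{0,\hat F}^2+M^2\lesssim N^2+M^2 .
\]
On $\hat F$ we have $g-Z=\frac a{y_1+a}\,g+\theta_E(g-U)$, and therefore
\[
 a^{-1}\|g-Z\|_{0,\hat F}^2\le2M^2+2a^{-1}\|g-U\|_{0,\hat F}^2\lesssim M^2+N^2 .
\]

Suppose that $a=0$. As $M<\infty$, the polynomial $g$ is divisible by $y_1$. Following Mu\~noz-Sola \cite{MS}, we extend the quotient and multiply by $y_1$ again:
\[
 Z(y,t):=y_1\int_{\hat F}\frac{g(y+tz)}{y_1+tz_1}\,\rho(z)\,dz=\int_{\hat F}g(x)\tilde K(x;y,t)\,dx,\qquad\tilde K:=\frac{y_1}{x_1}K .
\]
Then $Z\in\cP_{k+1}(\hat T)$, $Z=g$ for $t=0$, and $Z=0$ for $y_1=0$. The coordinate $z_1$ is bounded away from zero on the support of $\rho$, so $y_1+t\lesssim x_1$ on the support of $K$. It follows that $|\nabla\tilde K|\lesssim t^{-n}$, and that
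\[
 \Theta(y,t):=\int_{\hat F}\tilde K\,dx=\int_{\hat F}\frac{y_1}{y_1+tz_1}\,\rho(z)\,dz
\]
satisfies $|\nabla\Theta|\lesssim(y_1+t)^{-1}$. Consequently,
\[
 |\nabla Z|=\Big|\int_{\hat F}(g(x)-g(y))\nabla\tilde K\,dx+g(y)\nabla\Theta\Big|\lesssim H+\frac{|g(y)|}{y_1+t}.
\]
By \eqref{eq:H} and $\int_0^\infty(y_1+t)^{-2}dt=1/y_1$, we get $\|\nabla Z\|_{0,\hat T}^2\lesssim N^2+M^2$. Since $Z$ vanishes on a face, this also bounds $\|Z\|_{0,\hat T}^2$.
\end{proof}

The next proof combines rational functions of barycentric coordinates with Hardy's inequality. This way of obtaining degree-independent bounds is also used in the bubble transform of Falk and Winther \cite{FW}.

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
On $T$, the denominator $B$ of $\mu_E$ is the sum of all products of $n-1$ distinct barycentric coordinates. It is positive in the interior of $T$ and in the relative interior of each face. Hence $\mu_E$ is smooth there, and the statement about traces follows once we know $\mu_Ev\in H^1(T)$. Since $0\le\mu_E\le1$, it remains to bound $\|v\nabla\mu_E\|_{0,T}$. For $n=2$ we have $B=1$, and the bound is immediate.

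Let $n\ge3$. At a given point, order the barycentric coordinates as $\lambda_{(1)}\ge\dots\ge\lambda_{(n+1)}$. Then
\[
 B\ge\lambda_{(1)}\cdots\lambda_{(n-1)},\qquad|\nabla b_E|+|\nabla B|\lesssim h_T^{-1}\lambda_{(1)}\cdots\lambda_{(n-2)} .
\]
From $\nabla\mu_E=(\nabla b_E-\mu_E\nabla B)/B$ we obtain
\[
 h_T|\nabla\mu_E|\lesssim\frac1{\lambda_{(n-1)}}\le\frac3{\lambda_{(n-1)}+\lambda_{(n)}+\lambda_{(n+1)}}\le\sum_{i<j<l}\frac3{\lambda_i+\lambda_j+\lambda_l}.
\]
For each triple, map $T$ to $\hat T$ so that $z=(\lambda_i,\lambda_j,\lambda_l)$ are three of the Cartesian coordinates, and extend $v$ boundedly to $H^1(\R^n)$. Hardy's inequality $\int_{\R^3}v^2|z|^{-2}dz\le4\int_{\R^3}|\nabla_zv|^2dz$, integrated over the other variables, gives $\|v\nabla\mu_E\|_{0,T}\lesssim\|v\|_{*,T}$.
\end{proof}

The constant in $\osc$ comes from the Legendre operator on a simplex; see Braess and Schwab \cite{BrS}. We include the short argument.

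\begin{lemma}\label{lem:approx}
For $q\in H^1(T)$ we have $4k(k+n)\|q-P_hq\|_{0,T}^2\le h_T^2\|\nabla q\|_{0,T}^2$.
\end{lemma}
\begin{proof}
By density we may assume that $q$ is a polynomial. Let $\bs a_i$ be the vertices of $T$, let $D_{ij}=(\bs a_i-\bs a_j)\cdot\nabla$, and put $\mathcal Lq:=-\sum_{i<j}D_{ij}(\lambda_i\lambda_jD_{ij}q)$. The fields $\lambda_i\lambda_j(\bs a_i-\bs a_j)$ are tangential on $\partial T$, so $\mathcal L$ is symmetric on polynomials in $L^2(T)$. In reference coordinates $x=(y,t)$,
\[
 \mathcal Lq=\div\big(x\,(x\cdot\nabla q)\big)-\sum_i\partial_i(x_i\partial_iq),
\]
so $\mathcal L-\ell(\ell+n)$ maps $\cP_\ell$ into $\cP_{\ell-1}$. By symmetry, $\mathcal L=\ell(\ell+n)$ on the orthogonal complement of $\cP_{\ell-1}$ in $\cP_\ell$. Hence
\[
 k(k+n)\|q-P_hq\|_{0,T}^2\le\int_Tq\,\mathcal Lq=\int_T\sum_{i<j}\lambda_i\lambda_j|D_{ij}q|^2 .
\]
The last integrand is the variance of the numbers $\bs a_i\cdot\nabla q$ with respect to the weights $\lambda_i$. These numbers lie in an interval of length $h_T|\nabla q|$, so the variance is at most $h_T^2|\nabla q|^2/4$.
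\end{proof}

\end{document}
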